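\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\db}{\overline\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xt}{\tilde{X}_r}

\begin{document}
\title[$L^2$-$\db$-cohomology of isolated singularities]
{$L^2$-$\db$-cohomology groups of isolated singularities:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\C^N$ be an analytic set of pure dimension $n\ge2$ with an isolated singular point. \O vrelid and Vassiliadou compared the $L^2$-$(0,q)$-$\db$-cohomology of a small punctured neighborhood of this point with the cohomology of a desingularization. We prove their comparison theorem from one weighted estimate and a cut-off. Their refinement of it in degree $n-1$ is false as stated when $n\ge3$. Our method gives the correct statement, which has an extra term coming from the points where three components of the exceptional divisor meet.
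\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $X\subset\C^N$ be a reduced analytic set of pure dimension $n\ge2$ for which $0$ is an isolated singular point. Put $X_r:=X\cap\{\|z\|<r\}$ and $X'_r:=X_r\setminus\{0\}$. We fix $r$ so small that $\overline{X}_r$ is a compact subset of $X$ containing no other singular point, and the sphere $\|z\|=r$ is transversal to $X$. The manifold $X'_r$ carries the incomplete K\"ahler metric $\omega:=i\partial\db\|z\|^2$. With $\db$ taken in the sense of distributions on $X'_r$, the groups to be computed are
$$
H^{0,q}_{(2)}(X'_r):=\frac{\{f\in L^{0,q}_{(2)}(X'_r):\ \db f=0\}}{L^{0,q}_{(2)}(X'_r)\cap\db L^{0,q-1}_{(2)}(X'_r)}.
$$

Let $\pi:\tilde X\to X$ be a desingularization, $E:=\pi^{-1}(0)$ and $\Xt:=\pi^{-1}(X_r)$. We identify $\Xt\setminus E$ with $X'_r$. Our first aim is a short proof of the following main result of \O vrelid and Vassiliadou \cite[Theorem 1.1]{OV}. (We refer throughout to the arXiv version of that paper.)

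\begin{theorem}\label{A}
For every desingularization $\pi$, restriction of square-integrable forms to $X'_r$ induces a linear map
$$\phi_*:H^q(\Xt,\OO)\to H^{0,q}_{(2)}(X'_r),$$
which is bijective for $1\le q\le n-2$ and injective for $q=n-1$. For $q=n$ both groups vanish.
\end{theorem}

The proof in \cite{OV} compares both groups with $H^q(X'_r,\OO)$. For one it uses Karras' theorem on local cohomology \cite{Kar}. For the other it uses a theorem of Forn\ae ss, \O vrelid and Vassiliadou \cite[Corollary 1.6]{FOV}, which rests on a study of $\db$ on spherical shells. Ruppenthal's approach \cite{R1,R2,R3} goes through $(n,q)$-forms with a Dirichlet condition at the singularity, the exactness of the complex they form, and $L^2$-Serre duality.

We need none of these tools for Theorem \ref{A}. Below degree $n$, closed forms that vanish near the outer boundary are exact, both on $\Xt$ and on $X'_r$. On $\Xt$ this is the Grauert--Riemenschneider theorem, which the earlier proofs also use. On $X'_r$ it follows from the Andreotti--Vesentini estimate, with a single function serving as K\"ahler potential and as weight (Lemma \ref{van}). A cut-off then compares the two groups directly.

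\medskip
To describe the group in degree $n-1$, assume that $E$ is a divisor with simple normal crossings and that the unreduced fiber $Z$ over $0$ is a divisor. The latter means that $z_1,\dots,z_N$ generate $\OO(-Z)$. Put $D:=Z-E$. Theorem 1.2 of \cite{OV} asserts that there is a surjection $H^{n-1}(\Xt,\OO(D))\to H^{0,n-1}_{(2)}(X'_r)$ with kernel $H^{n-1}_E(\Xt,\OO(D))$, the cohomology with support in $E$. \emph{In this generality the assertion is false}, and we prove a corrected form of it.

Let $S$ be the set of points that lie on at least three components of $E$, and let $\KK$ be the canonical bundle of $\tilde X$. Set
$$
W:=\Gamma(\Xt,\KK(-D)),\qquad W_0:=\{\psi\in W:\ \psi\text{ vanishes on $S$ as a section of }\KK(-D)\}.
$$
The space $W/W_0$ is finite dimensional, since it embeds in the space of sections of a line bundle on the compact analytic set $S$.

\begin{theorem}\label{B}
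Under these assumptions there is a natural exact sequence
$$
0\to H^{n-1}_E(\Xt,\OO(D))\to H^{n-1}(\Xt,\OO(D))\overset{T}\longrightarrow H^{0,n-1}_{(2)}(X'_r)\to (W/W_0)^*\to0,
$$
in which $T$ is induced by restriction of forms. In particular, $T$ is surjective if $n=2$, or more generally if no three components of $E$ meet.
\end{theorem}

All the spaces in the sequence are finite dimensional. By counting dimensions, the assertion of \cite[Theorem 1.2]{OV} holds if and only if $W=W_0$. So Theorem \ref{B} contains that assertion in every case where it is true. We shall see that $W\ne W_0$ for the hypersurface $z_0z_1z_2z_3+\sum z_j^5=0$ in $\C^4$, and for suitable singularities of each dimension $n\ge3$.

The proof in \cite{OV} relies on a lemma from a preprint version of \cite{R1}. It identifies $W$ with the space of holomorphic $n$-forms satisfying the Dirichlet condition at $0$. Ruppenthal later reported that the proof of this lemma was incorrect \cite{R3}. The published paper \cite{R1} proves it when $S=\emptyset$, and in general obtains such a description for some resolution and some unspecified divisor $\ge D$. The original lemma is conjectured in \cite{R2} and claimed in \cite{R3}. Our examples disprove it.

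\medskip
Several ideas below are borrowed. Complete K\"ahler metrics were used in this subject by Ohsawa \cite{Oh} and by Pardon and Stern \cite{PS}. Lemma \ref{van} is a weak form of \cite[Proposition 3.1]{FOV}, which was also obtained from complete metrics; we prove it in full. The cut-off is Ehrenpreis' device for Hartogs' theorem. It occurs in \cite[Sections 4 and 5]{OV}, in degree $n-1$ and in the passage to global results, and our pairing is taken from there too. The inequality \eqref{divis}, and Lemma \ref{shell} in the case $S=\emptyset$, are essentially in \cite{R1}. What we add is the direct route to both theorems and the determination of the term $W/W_0$. We treat only the local groups.

Section 2 lists the classical results we use and defines $\phi_*$ and $T$. Theorems \ref{A} and \ref{B} are proved in sections 3 and 4, and section 5 contains the examples.

\section{Preliminaries}

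\subsection{Classical results}
Fix a hermitian metric $\sigma$ on $\tilde X$. The open set $\Xt$ is relatively compact, has smooth strongly pseudoconvex boundary, and has no compact component. Let $L$ be a hermitian holomorphic line bundle on $\tilde X$. The $L$-valued $(0,q)$-forms $u$ with $u,\db u\in L^2_{\rm loc}$ give a fine resolution of $\OO(L)$. We use them to compute $H^q(\Xt,L)$ and the compactly supported groups $H^q_c(\Xt,L)$. We quote four facts about manifolds.

\smallskip
\noindent $\alpha)$ (\cite[Section 3.4]{H}, \cite[Chapter VIII]{LM}) For $q\ge1$ the natural map $H^{0,q}_{(2)}(\Xt,L)\to H^q(\Xt,L)$ is an isomorphism of finite dimensional spaces.

\smallskip
\noindent $\beta)$ (Serre duality \cite{Se}, which applies because of this finiteness) For each $q$, integration identifies $H^q_c(\Xt,L)$ with the topological dual of $H^{n-q}(\Xt,\KK\otimes L^*)$.

\smallskip
\noindent $\gamma)$ (Grauert--Riemenschneider \cite{GR}, Takegoshi \cite{Ta}) $R^p\pi_*\KK=0$ for $p\ge1$. As $X_r$ is Stein, it follows that $H^p(\Xt,\KK)=0$ for $p\ge1$.

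\smallskip
\noindent $\delta)$ (Andreotti--Vesentini \cite{AV}; see \cite[Theorem 5.1]{Dem}) Let $\hat\omega=i\partial\db\varphi$ be a complete K\"ahler metric on an $n$-dimensional manifold, and let $1\le q<n$. Then every $\db$-closed $(0,q)$-form $f$ with $\int|f|^2_{\hat\omega}e^{\varphi}dV_{\hat\omega}<\infty$ equals $\db u$ for some $u$ with $\int|u|^2_{\hat\omega}e^{\varphi}dV_{\hat\omega}<\infty$. (The trivial bundle with metric $e^{\varphi}$ has curvature $-\hat\omega$, so its curvature operator on $(0,q)$-forms is multiplication by $n-q>0$.)

\smallskip
From $\beta)$, $\gamma)$ and $H^0_c(\Xt,\KK)=0$ we get
\begin{equation}\label{GR}
H^q_c(\Xt,\OO)=0\quad(q<n),\qquad\qquad H^n(\Xt,\OO)=0.
\end{equation}

\subsection{Comparison of metrics}
Norms and volume elements without a subscript refer to $\omega$, and $C$ denotes varying positive constants. If two hermitian metrics satisfy $\omega_1\le\lambda\omega_2$ at a point, then at that point every $(0,q)$-form $u$ satisfies
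\begin{equation}\label{comp}
|u|^2_{\omega_1}dV_{\omega_1}\le\lambda^{n-q}\,|u|^2_{\omega_2}dV_{\omega_2}.
\end{equation}
Indeed, in an $\omega_2$-orthonormal frame in which $\omega_1$ is diagonal with entries $\lambda_j\le\lambda$, the left side is $\sum_J|u_J|^2\prod_{j\notin J}\lambda_j\,dV_{\omega_2}$.

Since $\omega\le C\sigma$, we obtain $L^{0,q}_{(2)}(\Xt)\subset L^{0,q}_{(2)}(X'_r)$ for all $q$, with equality for $q=n$. Together with $\alpha)$, this defines $\phi_*$ for $q\ge1$.

\subsection{The twisted map}
This subsection is needed only for Theorem \ref{B}, whose hypotheses we assume. Each point of $E$ is the center of a polydisc $\Delta=\{|w_j|<1\}\Subset\Xt$, with coordinates defined near $\overline\Delta$, in which $Z$ is the divisor of $w^a:=w_1^{a_1}\cdots w_m^{a_m}$, all $a_j\ge1$. We call $\Delta$ an \emph{adapted chart}. There $z_\nu=w^ag_\nu$, where the $g_\nu$ have no common zero, and
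$$dz_\nu=w^a\Big(dg_\nu+g_\nu\sum_{j\le m}a_j\frac{dw_j}{w_j}\Big).$$
Hence on $\Delta$, off the coordinate hyperplanes,
\begin{equation}\label{log}
\|z\|\asymp|w^a|,\qquad \omega\le C|w^a|^2\kappa,\qquad\text{where }\ \kappa:=\sum_{j=1}^n\frac{i\,dw_j\wedge d\overline w_j}{|w_j|^2}.
\end{equation}
Moreover $dz_\nu$ is divisible by $w^a/(w_1\cdots w_m)$. So if $s$ is the canonical section of $\OO(D)$, measured in any smooth metric, then
\begin{equation}\label{divis}
\omega\le C|s|^2\sigma\qquad\text{on }X'_r.
\end{equation}
Dividing by $s$, we regard $\OO(D)$-valued forms as scalar forms on $X'_r$. By \eqref{comp} and \eqref{divis}, $L^{0,q}_{(2)}(\Xt,\OO(D))\subset L^{0,q}_{(2)}(X'_r)$ for $q\le n-1$. Together with $\alpha)$, this defines $T:H^q(\Xt,\OO(D))\to H^{0,q}_{(2)}(X'_r)$ for $1\le q\le n-1$.

\section{Proof of Theorem \ref{A}}

\subsection{Forms that vanish near the boundary}
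From now on we write
$$t:=\log(r^2/\|z\|^2).$$
This function maps $X'_r$ properly to $(0,\infty)$.

\begin{lemma}\label{van}
Let $1\le q\le n-1$. If $f\in L^{0,q}_{(2)}(X'_r)$ is $\db$-closed and vanishes near $\|z\|=r$, then $f=\db u$ for some $u\in L^{0,q-1}_{(2)}(X'_r)$.
\end{lemma}

\begin{proof}
The forms $\eta_1:=-i\partial\db t$ and $\eta_2:=i\partial t\wedge\db t$ are semipositive, and $\eta_1+\eta_2=\omega/\|z\|^2$. Put
$$
k:=n-q\ge1,\qquad\varphi:=-kt-\log t,\qquad\hat\omega:=i\partial\db\varphi=(k+t^{-1})\,\eta_1+t^{-2}\eta_2 .
$$
Then $\omega\le\|z\|^2(1+t)^2\,\hat\omega$, so $\hat\omega$ is a K\"ahler metric. It is complete, because $\log t:X'_r\to\mathbb{R}$ is proper and has bounded gradient.

On the support of $f$ the function $t$ is bounded away from $0$. There $\hat\omega\le C\|z\|^{-2}\omega$ and $e^\varphi\le C\|z\|^{2k}$, so \eqref{comp} gives $|f|^2_{\hat\omega}e^\varphi dV_{\hat\omega}\le C|f|^2dV$. Let $u$ be the solution of $\db u=f$ given by $\delta)$. By \eqref{comp} again,
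$$
|u|^2dV\le\big(\|z\|^2(1+t)^2\big)^{k+1}|u|^2_{\hat\omega}\,dV_{\hat\omega}
=r^{2k+2}\,t(1+t)^{2k+2}e^{-t}\cdot|u|^2_{\hat\omega}e^{\varphi}dV_{\hat\omega}.
$$
As $t(1+t)^{2k+2}e^{-t}$ is bounded, $u\in L^{0,q-1}_{(2)}(X'_r)$.
\end{proof}

\subsection{Cutting off}
Let $\chi$ be a smooth function with compact support in the ball $\|z\|<r$, equal to $1$ near $0$. In the next proposition $(L,\tau)$ stands for $(\OO,\phi_*)$ or, under the hypotheses of Theorem \ref{B}, for $(\OO(D),T)$.

\begin{proposition}\label{cut}
Let $1\le q\le n-1$.

\noindent{\rm i)} For $c\in H^q(\Xt,L)$ the following are equivalent: {\rm(a)} $\tau c=0$; {\rm(b)} $c$ restricts to zero in $H^q(\Xt\setminus E,L)$; {\rm(c)} $c$ comes from $H^q_c(\Xt,L)$.

\noindent{\rm ii)} Let $f\in L^{0,q}_{(2)}(X'_r)$ be $\db$-closed. If $[\db\chi\wedge f]=0$ in $H^{q+1}_c(\Xt,L)$, then $[f]\in\operatorname{Im}\tau$.
\end{proposition}

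\begin{proof}
i) Clearly (a) implies (b). Assume (b), and let $g$ represent $c$. Then $g=\db u$ on $X'_r$ with $u\in L^2_{\rm loc}(X'_r)$. The form $(1-\chi)u$ vanishes near $E$, so $g-\db((1-\chi)u)$ also represents $c$, and it has compact support in $\Xt$. This gives (c). Finally (c) implies (a), by Lemma \ref{van} applied to a compactly supported representative.

ii) Write $\db\chi\wedge f=\db v$, where $v\in L^{0,q}_{(2)}(\Xt,L)$ has compact support. Then $g:=(1-\chi)f+v$ is a $\db$-closed element of $L^{0,q}_{(2)}(\Xt,L)$. Lemma \ref{van} applies to $f-g=\chi f-v$, so $[f]=\tau[g]$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By \eqref{GR}, part i) shows that $\phi_*$ is injective for $1\le q\le n-1$, and part ii) shows that it is surjective for $1\le q\le n-2$. For $q=n$ it is surjective because the two spaces of square-integrable $(0,n)$-forms coincide, and its source is zero by \eqref{GR}. \qed

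\section{Proof of Theorem \ref{B}}

\subsection{The kernel of $T$}
Since $\OO(D)=\OO$ off $E$, there is an exact sequence
$$
H^{n-2}(X'_r,\OO)\to H^{n-1}_E(\Xt,\OO(D))\to H^{n-1}(\Xt,\OO(D))\to H^{n-1}(X'_r,\OO).
$$
By Proposition \ref{cut} i), the image of the middle map is $\ker T$. We see that this map is injective as in \cite[Section 4.5]{OV}, and only here do we use Karras' theorem \cite[Proposition 2.3]{Kar}. In the present case it says that $H^q_E(\Xt,\OO)\cong H^q_c(\Xt,\OO)$ for $q<n$. Thus $H^{n-1}_E(\Xt,\OO)=0$ by \eqref{GR}. By naturality with respect to $\OO\subset\OO(D)$, the first map of the sequence factors through this group, so it is zero. Hence $H^{n-1}_E(\Xt,\OO(D))\cong\ker T$.

\subsection{The image of $T$}
For a $\db$-closed $f\in L^{0,n-1}_{(2)}(X'_r)$ and $\psi\in W$, put
$$\langle f,\psi\rangle:=\int_{X'_r}\db\chi\wedge f\wedge\psi .$$
By Stokes' theorem this number is independent of $\chi$ and depends only on the class of $f$.

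\begin{lemma}\label{image}
$[f]\in\operatorname{Im}T$ if and only if $\langle f,\psi\rangle=0$ for all $\psi\in W$.
\end{lemma}

\begin{proof}
If $g$ is a $\db$-closed $\OO(D)$-valued $(0,n-1)$-form on $\Xt$, then $g\wedge\psi$ is a closed scalar form on $\Xt$. So $\langle g,\psi\rangle=\int_{\Xt}d(\chi\,g\wedge\psi)=0$. Conversely, if $\langle f,\cdot\rangle$ vanishes on $W$, then $[\db\chi\wedge f]=0$ in $H^n_c(\Xt,\OO(D))$ by $\beta)$, and Proposition \ref{cut} ii) applies.
\end{proof}

\subsection{The role of triple points}
It remains to find the $\psi$ that pair to zero with every $f$. Fix a smooth function $\theta$ on $\mathbb{R}$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. In an adapted chart we write $t_j:=-\log|w_j|^2>0$ and
$$\psi=h\,w^a\,\frac{dw_1\wedge\dots\wedge dw_n}{w_1\cdots w_m},$$
with $h$ holomorphic near $\overline\Delta$. Then $\psi\in W_0$ means that $h$ vanishes on $S$ in each chart. Note that $t=\sum_{j\le m}a_jt_j+O(1)$, and that the measure $i\,dw_j\wedge d\overline w_j/|w_j|^2$ equals $dt_j\,d\arg w_j$.

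\begin{lemma}\label{shell}
Let $\psi\in W_0$. Then
\begin{equation}\label{growth}
\int_{\ell\le t\le\ell+1}\frac{|\psi|^2}{\|z\|^2}\,dV\le C\ell\qquad(\ell=1,2,\dots),
\end{equation}
and $\langle f,\psi\rangle=0$ for every $\db$-closed $f\in L^{0,n-1}_{(2)}(X'_r)$.
\end{lemma}

\begin{proof}
Finitely many adapted charts cover a neighborhood of $E$, so it suffices to prove \eqref{growth} in one of them. The function $h$ vanishes whenever three of $w_1,\dots,w_m$ do. Hence each monomial in its Taylor series is divisible by all but at most two of these variables. The measure $|\psi|^2dV$ does not depend on the metric, so grouping the monomials gives
$$
\frac{|\psi|^2}{\|z\|^2}\,dV\le C\frac{|h|^2}{|w_1\cdots w_m|^2}\,dV_\sigma\le C\sum_I\frac{dV_\sigma}{\prod_{j\in I}|w_j|^2}.
$$
Here $I$ runs over the subsets of $\{1,\dots,m\}$ with $\min(m,2)$ elements. Fix $I$ and the variables $w_j$, $j\notin I$, which range over a set of finite volume. If $\ell\le t\le\ell+1$, then $(t_j)_{j\in I}$ lies in $[0,\ell+C]^I$, and $\sum_{j\in I}a_jt_j$ lies in an interval of bounded length. As $|I|\le2$, these conditions define a set of measure $O(\ell)$. This proves \eqref{growth}.

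Now compute the pairing with $\chi=\theta(t-\ell+1)$. The form $\db\chi$ is supported in $\{\ell\le t\le\ell+1\}$ and $|\db\chi|\le C/\|z\|$. By the Cauchy--Schwarz inequality,
$$\frac1\ell\,|\langle f,\psi\rangle|^2\le C\int_{\ell\le t\le\ell+1}|f|^2dV .$$
The right side is summable in $\ell$, while $\sum1/\ell=\infty$. So $\langle f,\psi\rangle=0$.
\end{proof}

The converse is modeled on the fact that the field of a point charge is square-integrable at infinity in $\mathbb{R}^3$, although it is not in $\mathbb{R}^2$.

\begin{lemma}\label{flux}
If $\psi\in W\setminus W_0$, there is a $\db$-closed $f\in L^{0,n-1}_{(2)}(X'_r)$ with $\langle f,\psi\rangle\ne0$.
\end{lemma}

\begin{proof}
The points lying on exactly three components of $E$ are dense in $S$. So there is an adapted chart $\Delta$ with $m=3$ and $h(0)\ne0$. Put $\theta_j:=\theta(t_j/t_1)$ for $j=2,3$, put $\theta_j:=\theta(t_j)$ for all other $j$, and let
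$$
f_0:=\frac{\theta_1\,\db\theta_2\wedge\dots\wedge\db\theta_n}{w^a\,w_4\cdots w_n}.
$$
(The product $w_4\cdots w_n$ is $1$ if $n=3$.) This form is supported in
$$G:=\{1\le t_1<\infty,\quad t_1\le t_2,t_3\le2t_1,\quad 1\le t_j\le2\ \text{ for }j\ge4\}.$$
The set $G$ is closed in $X'_r$, is relatively compact in $\Delta$, and misses the coordinate hyperplanes. So $f_0$ extends by zero to a smooth form on $X'_r$.

On $G$ we have $|\db\theta_j|_\kappa\le C/t_1$ for $j=2,3$, and $|\db\theta_j|_\kappa\le C$ for $j\ge4$. Thus $|w^a|\,|f_0|_\kappa\le Ct_1^{-2}$. By \eqref{comp} and \eqref{log},
$$
\int|f_0|^2dV\le C\int_Gt_1^{-4}\,dV_\kappa\le C\int_1^\infty t_1^{-4}\cdot t_1^2\,dt_1<\infty .
$$

The $(0,n)$-form $g:=\db f_0$ on $X'_r$ is supported in the compact set $G\cap\{t_1\le2\}$, so it extends by zero to a smooth form on $\Xt$. By \eqref{GR} and $\alpha)$, $g=\db v$ on $\Xt$ for some $v\in L^{0,n-1}_{(2)}(\Xt)$. Then $f:=f_0-v$ is $\db$-closed and square-integrable on $X'_r$. Choose $\chi$ equal to $1$ near $\pi(\overline\Delta)$. Stokes' theorem on $\Xt$ gives
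$$
\langle f,\psi\rangle=-\int\db\chi\wedge v\wedge\psi=\int g\wedge\psi
=\int h\;d\theta_1\wedge\dots\wedge d\theta_n\wedge\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_n}{w_n}.
$$
The $\theta_j$ depend only on $t_1,\dots,t_n$. Integrate first over the tori on which these are constant, using Cauchy's formula, and then in the variables $t_1,\,t_2/t_1,\,t_3/t_1,\,t_4,\dots,t_n$. The result is
$$\langle f,\psi\rangle=\pm(2\pi i)^n\,h(0)\Big(\int_{\mathbb{R}}\theta'\Big)^n=\pm(2\pi i)^n\,h(0)\ne0.$$
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Lemmas \ref{image}, \ref{shell} and \ref{flux}, $\langle\cdot,\cdot\rangle$ induces a pairing
$$\operatorname{coker}T\times W/W_0\to\C$$
that is non-degenerate in each variable. Since $W/W_0$ is finite dimensional, $\operatorname{coker}T\cong(W/W_0)^*$. The kernel of $T$ was found in section 4.1. \qed

\section{Examples}

\noindent In both examples $W\ne W_0$, so the conclusion of \cite[Theorem 1.2]{OV} fails.

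\medskip
\noindent{\it Example 1: A hypersurface.} Let $X=\{P=0\}\subset\C^4$, where
$$P=z_0z_1z_2z_3+z_0^5+z_1^5+z_2^5+z_3^5 .$$
We have $z_j\partial_jP=z_0z_1z_2z_3+5z_j^5$ and $5P-\sum z_j\partial_jP=z_0z_1z_2z_3$. Hence $0$ is the only singular point. Blow it up. The four standard charts are symmetric, and in the chart $z=x\,(1,y_1,y_2,y_3)$ the strict transform is
$$Q:=y_1y_2y_3+xu=0,\qquad u:=1+y_1^5+y_2^5+y_3^5 .$$
The fiber over $0$ is the divisor of $x$, and its points are of three kinds.
\begin{itemize}
\item If $u\ne0$, then the $y_j$ are local coordinates and $x=-y_1y_2y_3/u$.
\item If $u=0$ and exactly one $y_j$ vanishes, then $x$ and the other two $y_j$ are local coordinates.
\item If $u=0$ and two of them vanish, say $y_1$ and $y_2$, then the point is a node $y_1y_2=x\xi$, with $\xi=-u/y_3$.
\end{itemize}
Blow up the nodes. The result is smooth, and in each new chart $x$ is a product of distinct coordinates. We obtain a desingularization in which $Z=E$ has normal crossings. Its components, the strict transforms of four planes and one quadric for each node, are smooth. Thus Theorem \ref{B} applies with $D=0$.

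Let $\psi$ be the Poincar\'e residue of $z_0\,dz_0\wedge\dots\wedge dz_3/P$. In the chart where $x=z_j$, it is the residue of $\pm(z_0/z_j)\,dx\wedge dy_1\wedge dy_2\wedge dy_3/Q$, so it is holomorphic away from the nodes. It is also holomorphic over each node, since the Jacobian of the blow-up vanishes to order $3$ on the new divisor and $Q$ only to order $2$. So $\psi\in W$. Near the origin of the first chart,
$$E=\{y_1y_2y_3=0\},\qquad\psi=\pm\,dy_1\wedge dy_2\wedge dy_3/u .$$
Hence $\psi\notin W_0$, and $\dim H^{0,2}_{(2)}(X'_r)>\dim H^2(\Xt,\OO(D))$.

\medskip
\noindent{\it Example 2: Any dimension $n\ge3$ and any resolution.} Let $\Phi:\C^n\to\C^{(n+1)^2}$ have the components $p,\,x_1p,\dots,x_np$, where $p$ runs through the monomials
$$x_1\cdots x_n,\quad x_1^{2n},\ \dots,\ x_n^{2n}.$$
This map is proper and injective, and it is an immersion off $0$. So $X:=\Phi(\C^n)$ is analytic and smooth off $0$. It is singular at $0$, because $d\Phi(0)=0$, whereas an injective holomorphic map between $n$-dimensional manifolds has invertible differential.

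Let $\pi$ be any desingularization as in Theorem \ref{B}. The $x_j$ extend holomorphically to $\tilde X$ by Riemann's theorem. Consider
$$\psi:=dx_1\wedge\dots\wedge dx_n=(x_1\cdots x_n)\cdot\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.$$
The factor $x_1\cdots x_n$ is one of the $z_\nu$, so it is a section of $\OO(-Z)$. At a general point of a component $\{w_1=0\}$ of $E$, each $x_j$ is a power of $w_1$ times a unit, so the other factor has at most a simple pole. Thus $\psi\in W$.

For large $b$, let $A_b$ be the set where $e^{-2b}\le|x_j|^2\le e^{-b}$ for all $j$. There $|x_j|^{2n}\le|x_1\cdots x_n|$, so $\|z\|\asymp|x_1\cdots x_n|$ uniformly in $b$. Consequently $A_b\subset\{1\le t\le Cb\}$ and
$$\int_{A_b}\frac{|\psi|^2}{\|z\|^2}\,dV\asymp b^n .$$
If $\psi$ belonged to $W_0$, then \eqref{growth} would bound this integral by $Cb^2$. Hence $\psi\notin W_0$.

\medskip
\noindent{\bf Remark.} Suppose that $\psi\in W$ satisfies the Dirichlet condition of \cite{R1}: on compact subsets of $X_r$ it is a limit, in the graph norm of $\db$, of smooth forms $\psi_\nu$ vanishing near $0$. Passing to the limit in $\int f\wedge\db(\chi\psi_\nu)=0$ gives $\langle f,\psi\rangle=0$ for all closed square-integrable $f$. So $\psi\in W_0$ by Lemma \ref{flux}, and both examples contradict \cite[Theorem 1.1]{R3}.

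The step that fails there is \cite[Lemma 3.1]{R3}, which claims that $|dw_j|\le C|w_j|/|w^a|$ for $j\le m$. Near $y=0$ in Example 1, the vector $V=y_1\partial/\partial y_1-y_2\partial/\partial y_2$ has length $O(\|y\|\,|y_1y_2y_3|)$, while $dy_1(V)=y_1$. So $|dy_1|$ exceeds the claimed bound by an unbounded factor.

\begin{thebibliography}{FOV}

\bibitem[AV]{AV} A. Andreotti and E. Vesentini, \emph{Carleman estimates for the Laplace--Beltrami equation on complex manifolds}, Publ. Math. IH\'ES \textbf{25} (1965), 81--130.

\bibitem[D]{Dem} J.-P. Demailly, \emph{$L^2$ vanishing theorems for positive line bundles and adjunction theory}, in: Transcendental Methods in Algebraic Geometry (Cetraro, 1994), Lecture Notes in Math. 1646, Springer, 1996; arXiv:alg-geom/9410022.

\bibitem[FOV]{FOV} J. E. Forn\ae ss, N. \O vrelid and S. Vassiliadou, \emph{Local $L^2$ results for $\db$: the isolated singularities case}, Internat. J. Math. \textbf{16} (2005), 387--418.

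\bibitem[GR]{GR} H. Grauert and O. Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

\bibitem[H]{H} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[K]{Kar} U. Karras, \emph{Local cohomology along exceptional sets}, Math. Ann. \textbf{275} (1986), 673--682.

\bibitem[LM]{LM} I. Lieb and J. Michel, \emph{The Cauchy--Riemann Complex}, Aspects of Mathematics E34, Vieweg, 2002.

\bibitem[O]{Oh} T. Ohsawa, \emph{Hodge spectral sequence on compact K\"ahler spaces}, Publ. RIMS \textbf{23} (1987), 265--274.

\bibitem[OV]{OV} N. \O vrelid and S. Vassiliadou, \emph{$L^2$-$\db$-cohomology groups of some singular complex spaces}, Invent. Math. \textbf{192} (2013), 413--458; arXiv:1101.1860.

\bibitem[PS]{PS} W. Pardon and M. Stern, \emph{$L^2$-$\db$-cohomology of complex projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 603--621.

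\bibitem[R1]{R1} J. Ruppenthal, \emph{$L^2$-theory for the $\db$-operator on compact complex spaces}, Duke Math. J. \textbf{163} (2014), 2887--2934; arXiv:1004.0396.

\bibitem[R2]{R2} J. Ruppenthal, \emph{$L^2$-theory for the $\db$-operator on complex spaces with isolated singularities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{28} (2019), 225--258; arXiv:1110.2373.

\bibitem[R3]{R3} J. Ruppenthal, \emph{$L^2$-sheaves of holomorphic functions and $n$-forms on complex spaces with isolated singularities}, preprint (2015), arXiv:1501.00584.

\bibitem[S]{Se} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.

\bibitem[T]{Ta} K. Takegoshi, \emph{Relative vanishing theorems in analytic spaces}, Duke Math. J. \textbf{52} (1985), 273--279.

\end{thebibliography}
\end{document}
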